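\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$L^p$-Mahler volumes, entropy, and Hessian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berndtsson, Mastrantonis and Rubinstein conjectured that the simplex minimizes
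the $L^p$-Mahler volume among convex bodies in $\R^n$. This article proves, for
every $p\in(0,\infty)$, a lower bound whose exponential rate is within a factor
$e^{p/(6(1+p))}<1.19$ of the rate of the simplex. For $p=1$ this raises the
constant in the non-symmetric Nazarov inequality for Bergman kernels of tube
domains from $1/4$ to $0.54$, against a conjectured $0.588\ldots$, and the
estimate holds at every point of the tube. The proof expresses the $L^p$-Mahler
volume through the entropies of the exponential tilts of the body. It then
combines a logarithmic Sobolev inequality for Hessian metrics with the recent
sharp entropy and third moment bounds for log-concave measures. Finally, we
settle the convexity hypothesis that the same authors proposed as an approach
to slicing. It fails with a constant independent of the dimension, and the
optimal constant has order $\sqrt n$.
\end{abstract}

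\tableofcontents

\section{Introduction}

Berndtsson--Mastrantonis--Rubinstein \cite{BMR} attach to a convex body
$K\subset\R^n$ and to $p\in(0,\infty)$ the $L^p$-support function and the
$L^p$-Mahler volume,
\begin{equation}\label{MpDef}
h_{p,K}(y):=\frac1p\log\int_K e^{p\langle x,y\rangle}\frac{\dif x}{|K|},
\qquad
\M_p(K):=|K|\int_{\R^n}e^{-h_{p,K}(y)}\dif y .
\end{equation}
Their $L^p$-Mahler conjecture \cite[Conjecture 1.4]{BMR} predicts that
\begin{equation}\label{Conj}
\M_p(K)\ge\inf_{x\in\Delta_n}\M_p(\Delta_n-x),
\end{equation}
where $\Delta_n$ is the standard simplex. For symmetric bodies they predict
that the cube is the minimizer \cite[Conjecture 1.3]{BMR}. The planar case was
settled by Mastrantonis--Rubinstein \cite{MR2}.

The family \eqref{Conj} joins two classical problems. As $p\to\infty$ it becomes
Mahler's conjecture. As $p\to0$ it becomes the strong slicing conjecture, which
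says that the simplex has the largest isotropic constant. Proofs of both
endpoints were recently given by OpenAI \cite{OA1,OA2}. The purpose of this
article is to treat all the intermediate values of $p$, in all dimensions, with
a small and explicit loss.

We do not prove \eqref{Conj} itself: the loss, though small per dimension, is
exponential in $n$. Nor do we settle the symmetric conjecture.

\subsection{\texorpdfstring{A nearly sharp $L^p$-Mahler inequality}{A nearly sharp Lp-Mahler inequality}}

Set
\begin{equation}\label{mpDef}
m_p:=e^{1+\frac1p}\,p^{\frac1p}\,\Gamma\Big(1+\frac1p\Big).
\end{equation}
Thus $m_1=e^2$, $m_p\to e$ as $p\to\infty$, and $m_p\sim e\sqrt{2\pi/p}$ as
$p\to0$. Denote by
\[
h_{1,K}^*(a):=\sup_{y\in\R^n}\big[\langle a,y\rangle-h_{1,K}(y)\big]
\]
the Legendre transform of $h_{1,K}$. It is non-negative and vanishes at the
barycenter $b(K)$. Our main result is the lower bound in the following theorem.

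\begin{theorem}\label{Main}
Let $p\in(0,\infty)$. For a convex body $K\subset\R^n$ and $a\in\inte K$,
\begin{equation}\label{MainEq}
\Big(e^{-\frac{p}{6(1+p)}}\,m_p\Big)^n
\le e^{-(1+\frac1p)h^*_{1,K}(a)}\,\M_p(K-a)
\le\Big(\frac{2\pi}{\sqrt p}\,(1+p)^{\frac{1+p}{2p}}\Big)^n .
\end{equation}
\end{theorem}

The constant on the left cannot be replaced by anything larger than $m_p$.

\begin{proposition}\label{Sharp}
Let $p\in(0,\infty)$ and $n\ge1$.

\noindent
(i) For $K=[0,1]^n$, the middle term of \eqref{MainEq} tends to $m_p^n$ as
$a\to0$.

\noindent
(ii) $\M_p(\Delta_n-b(\Delta_n))\le(3n)^{\frac{1+p}{2p}}\,m_p^n$.
\end{proposition}

Since $h_{1,K}^*\ge0$, and $\M_p(K)=\infty$ when $0\notin\inte K$
\cite[Lemma 4.2]{BMR}, we obtain:

\begin{corollary}\label{ConjCor}
Let $p\in(0,\infty)$. For a convex body $K\subset\R^n$,
\[
\M_p(K)\ge e^{-\frac{np}{6(1+p)}}\,m_p^n
\ge e^{-\frac{np}{6(1+p)}}\,(3n)^{-\frac{1+p}{2p}}
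\inf_{x\in\Delta_n}\M_p(\Delta_n-x).
\]
\end{corollary}

For comparison, the sharp Mahler inequality \cite{OA1} and the bound
$\M_p\ge\M_\infty$ give the rate $e$ in place of $m_p$. That rate is off by a
factor $e$ at $p=1$, and by an unbounded factor as $p\to0$. The rate in
Corollary \ref{ConjCor} is off by a factor less than $1.19$ for all $p$, and
less than $1.09$ for $p\le1$. The factor tends to $1$ as $p\to0$.

\subsection{Bergman kernels of tube domains}

Let $\mathcal K_{T_K}$ be the Bergman kernel of the tube
$T_K:=\R^n+\sqrt{-1}\,\inte K$. By \cite[\S1.1]{BMR},
\[
\M_1(K-a)=(4\pi)^n|K|^2\,\mathcal K_{T_K}(z,z),\qquad a=\operatorname{Im}z .
\]
Nazarov \cite{Na} bounded this quantity from below for symmetric bodies by
H\"ormander's $\bar\partial$-method. Mastrantonis--Rubinstein \cite{MR1}
extended his argument to all convex bodies, obtaining
$|K|^2\mathcal K_{T_K}\ge4^{-n}$ over the barycenter, and conjectured that the
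simplex is extremal. The case $p=1$ of Theorem \ref{Main} reads as follows.

\begin{corollary}\label{Bergman}
For a convex body $K\subset\R^n$ and $z\in T_K$,
\[
(0.54)^n<\Big(\frac{e^{23/12}}{4\pi}\Big)^n
\le|K|^2\,e^{-2h^*_{1,K}(\operatorname{Im}z)}\,\mathcal K_{T_K}(z,z)\le1 .
\]
\end{corollary}

By Proposition \ref{Sharp}, the best constant on the left is at most
$e^2/(4\pi)=0.588\ldots$ At the center of a symmetric body, Nazarov's constant
$\pi^2/16=0.616\ldots$ remains better than ours. There the conjectured value,
due to B\l{}ocki \cite{Bl}, is $\pi/4$.

\subsection{Relation to entropy and the isotropic constant}

The entropy of a probability measure $\mu=f\dif x$ is $H(\mu):=-\int f\log f$.
For the uniform measure on $K$, the affine invariant
$H(\mu)-\frac12\log\det\Cov(\mu)$ equals $-n\log L_K$, where $L_K$ is the
isotropic constant.

Suppose $0\in\inte K$. For $y\in\R^n$ and $t>0$, consider the probability
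measures
\begin{equation}\label{Measures}
\mu_y:=e^{\langle x,y\rangle-h_{1,K}(y)}\,\mathbf 1_K(x)\frac{\dif x}{|K|},
\qquad
\nu_t:=\frac{e^{-th_{1,K}(y)}\dif y}{\int_{\R^n}e^{-th_{1,K}}} .
\end{equation}
Choose $y$ according to $\nu_t$, and then $x$ according to $\mu_y$. The pair
$(x,y)$ has entropy
\begin{equation}\label{SDef}
S_K(t):=H(\nu_t)+\int_{\R^n}H(\mu_y)\dif\nu_t(y).
\end{equation}
The first ingredient in Theorem \ref{Main} is that $S_K$ determines all the
$L^p$-Mahler volumes.

\begin{proposition}\label{Formula}
Let $p\in(0,\infty)$ and $q:=1/p$. For a convex body $K\subset\R^n$ with
$0\in\inte K$,
\[
\log\M_p(K)=n\log q+(1+q)\,h^*_{1,K}(0)
+(1+q)\int_q^\infty\Big(S_K(t)+\frac nt\Big)\frac{\dif t}{(1+t)^2}.
\]
\end{proposition}

Slicing bounds $H(\mu_y)$ from below in terms of
$\frac12\log\det\nabla^2h_{1,K}(y)$. To estimate $S_K$ we therefore need a lower
bound on $H(\nu_t)$ in which the same determinant appears with the opposite
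sign. This is the second ingredient.

Call a pair $(V,\phi)$ of smooth functions on $\R^n$ \emph{admissible} if:
\begin{itemize}
\item $e^{-V}$ is a probability density, and $V(y)\ge c|y|-C$ for some $c,C>0$;
\item $g:=\nabla^2\phi$ is positive definite everywhere;
\item $g^{-1}$, and the derivatives of $V$ and $\phi$ of order at most four,
grow at most polynomially.
\end{itemize}
Write $|\nabla^3\phi|_g^2:=\sum g^{ii'}g^{jj'}g^{kk'}\phi_{ijk}\phi_{i'j'k'}$.

\begin{theorem}\label{LSI}
Let $(V,\phi)$ be admissible and $\nu:=e^{-V}\dif y$. Set
\[
\mathcal I:=\frac1n\int_{\R^n}\Big(\tr(g^{-1}\nabla^2V)
+\frac13|\nabla^3\phi|^2_g\Big)\dif\nu .
\]
Then $\mathcal I>0$, and
\[
H(\nu)+\frac12\int_{\R^n}\log\det g\dif\nu\ge\frac n2\log\frac{2\pi e}{\mathcal I}.
\]
\end{theorem}

For quadratic $\phi$ this is Stam's form of the Euclidean logarithmic Sobolev
inequality. For $\phi=h_{1,K}$ and $\nu=\nu_t$, the trace is identically $nt$,
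and a theorem of Chen--Klartag \cite{CK} gives $|\nabla^3\phi|_g^2\le4n$. Hence
$\mathcal I\le t+\frac43$ for every convex body in every dimension.

\subsection{The convexity hypothesis}

The determinant of $\nabla^2h_{1,K}$ is also the subject of the following
hypothesis from \cite{BMR}:
\begin{equation}\tag{$\ast_B$}\label{B}
u_{B,K}:=\log\det\nabla^2h_{1,K}+B\,h_{1,K}\quad\text{is convex.}
\end{equation}
It is shown there that \eqref{B} implies $L_K\le C\sqrt B$, and that it always
holds with $B=n+1$ \cite[Theorems 1.9, 1.11]{BMR}. Whether $B$ can be chosen
independently of the dimension was left open. We determine its order of growth.

\begin{theorem}\label{BThm}
(i) Every convex body $K\subset\R^n$ satisfies \eqref{B} with $B=4\sqrt n+6$.

\noindent
(ii) Let $n$ be sufficiently large, and let $K$ be the simplex $\Delta_n$ or the
diamond $B_1^n$. Then \eqref{B} fails for every $B\le1.19\sqrt n$.
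\end{theorem}

Thus the approach to slicing through \eqref{B} reaches Klartag's bound
$L_K\le Cn^{1/4}$ \cite{K1} and goes no further, even for symmetric bodies. The
slicing conjecture itself was proved by Klartag--Lehec \cite{KL1}.

\subsection{Perspective on earlier work}

The idea of studying a body through the isotropic constants of its tilts
$\mu_y$ is due to Klartag \cite{K1}. Giannopoulos--Paouris--Vritsiou \cite{GPV}
used it to prove the Bourgain--Milman inequality. The closest predecessor of
Theorem \ref{Main} is Klartag's theorem that strong slicing implies Mahler's
conjecture \cite{K2}. It concerns $p=\infty$, loses nothing, and rests on a
second variation under projective maps. Our argument instead integrates a
differential inequality in $p$, in the manner of Herbst's argument.

The Hessian metric of $h_{1,K}$ was applied to slicing by Eldan--Klartag
\cite{EK}. Klartag--Lehec \cite{KL2} use third moments to control an expected
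log-determinant, and deduce slicing from this. The transport step in our proof
of Theorem \ref{LSI} is Cordero-Erausquin's proof of the logarithmic Sobolev
inequality \cite{CE}, with a moving frame in place of the coordinate frame.

When $\phi=V$, Theorem \ref{LSI} is a converse to the inverse logarithmic
Sobolev inequality of Artstein-Avidan--Klartag--Sch\"utt--Werner \cite{AKSW}.
Their inequality gives the upper bound in \eqref{MainEq}. That bound is a
variant of the $L^p$-Santal\'o inequality \cite[Theorem 1.6]{BMR}, and we
include it for comparison.

\bigskip
\noindent
\textbf{Organization.}
Section \ref{Tilts} collects the properties of $\mu_y$ and the results we quote.
Section \ref{LSISec} proves Theorem \ref{LSI}. Section \ref{MainSec} proves
Proposition \ref{Formula} and Theorem \ref{Main}. Section \ref{ExamplesSec}
contains the computations for Proposition \ref{Sharp}, and Section \ref{BSec}
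proves Theorem \ref{BThm}.

\section{Exponential tilts}\label{Tilts}

In \S\ref{Basic} we check that Theorem \ref{LSI} applies to $h_{1,K}$. In
\S\ref{Quoted} we state the inequalities for log-concave measures that are used
later. From now on,
\[
\Lambda:=h_{1,K},\qquad q:=\frac1p,\qquad\beta:=1+q,\qquad
Z(t):=\int_{\R^n}e^{-t\Lambda(y)}\dif y .
\]
Since $h_{p,K}(y)=q\Lambda(y/q)$,
\begin{equation}\label{MpZ}
\M_p(K)=q^n|K|\,Z(q),\qquad\text{and also}\qquad m_p=e^\beta q^{-q}\,\Gamma(\beta).
\end{equation}

\subsection{Basic properties}\label{Basic}

The derivatives of $\Lambda$ at $y$ are the cumulants of $\mu_y$. In
particular, $\nabla^2\Lambda(y)=\Cov(\mu_y)$, and $\nabla^3\Lambda(y)$ is the
tensor of central third moments. By \eqref{Measures},
\begin{equation}\label{Hmu}
H(\mu_y)=\log|K|+\Lambda(y)-\langle y,\nabla\Lambda(y)\rangle .
\end{equation}
Since Gaussians maximize entropy for a given covariance,
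\begin{equation}\label{MaxEnt}
H(\mu_y)\le\frac n2\log(2\pi e)+\frac12\log\det\nabla^2\Lambda(y).
\end{equation}

\begin{lemma}\label{Adm}
Let $0\in\inte K$ and $t>0$. Then $Z(t)<\infty$, and the pair
$(t\Lambda+\log Z(t),\Lambda)$ is admissible.
\end{lemma}

\begin{proof}
Let $rB_2^n\subset K\subset RB_2^n$. For $y\ne0$, the volume of the cap
$\{x\in rB_2^n:\langle x,y\rangle\ge r|y|/2\}$ does not depend on $y$. Hence
\begin{equation}\label{Growth}
\tfrac r2|y|-C\le\Lambda(y)\le R|y| .
\end{equation}
Each derivative of $\Lambda$ of positive order is bounded, being a cumulant of
a measure supported in $RB_2^n$.

It remains to bound $(\nabla^2\Lambda)^{-1}$. Let $x_0$ maximize
$\langle\cdot,y\rangle$ on $K$, and let $\varepsilon:=1/(1+|y|)$. On
$(1-\varepsilon)x_0+\varepsilon K\subset K$ we have
$\langle x,y\rangle\ge\langle x_0,y\rangle-2R$. So the density of $\mu_y$ is at
most $e^{2R}\varepsilon^{-n}/|K|$, and $H(\mu_y)\ge n\log\varepsilon-C$. By
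\eqref{MaxEnt}, $\det\nabla^2\Lambda(y)\ge c(1+|y|)^{-2n}$. All eigenvalues of
$\nabla^2\Lambda$ are at most $R^2$, so the smallest is at least
$c'(1+|y|)^{-2n}$.
\end{proof}

\subsection{Inequalities for log-concave measures}\label{Quoted}

The first result is the entropic form of strong slicing.

\begin{theorem}[OpenAI \cite{OA2}]\label{Slicing}
For a probability measure $\mu$ on $\R^n$ with a log-concave density,
\[
H(\mu)\ge n+\tfrac12\log\det\Cov(\mu).
\]
\end{theorem}

A random vector is isotropic if it has mean zero and identity covariance.

\begin{theorem}\label{Moments}
Let $X$ be an isotropic log-concave random vector in $\R^n$.

\noindent
(i) {\rm(Chen--Klartag \cite{CK})} $\sum_{i,j,k}(\E X_iX_jX_k)^2\le4n$.

\noindent
(ii) {\rm(Letwin \cite[Theorem 1.2]{Le})} $\Var\langle AX,X\rangle\le8\tr A^2$
for every symmetric matrix $A$.
\end{theorem}

Applying (i) to the isotropic image of $\mu_y$ gives
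\begin{equation}\label{Third}
|\nabla^3\Lambda|^2_{\nabla^2\Lambda}\le4n\qquad\text{on }\R^n .
\end{equation}
Part (ii) is needed only for Theorem \ref{BThm} (i). The last result is needed
only for the upper bound in \eqref{MainEq}.

\begin{theorem}[Artstein-Avidan--Klartag--Sch\"utt--Werner \cite{AKSW}]\label{Inverse}
Let $V$ be smooth and convex on $\R^n$, and suppose $\nu=e^{-V}\dif y$ is a
probability measure. Then
\[
H(\nu)+\frac12\int_{\R^n}\log\det\nabla^2V\dif\nu\le\frac n2\log(2\pi e).
\]
\end{theorem}

\section{A logarithmic Sobolev inequality for Hessian metrics}\label{LSISec}

This section proves Theorem \ref{LSI}. Fix an admissible pair $(V,\phi)$.

\subsection{Proof of Theorem \ref{LSI}}

For a vector field $v$, let
\[
\delta v:=\langle\nabla V,v\rangle-\operatorname{div}v .
\]
As $e^{-V}$ decays exponentially,
\begin{equation}\label{IBP}
\int f\,\delta v\dif\nu=\int\langle\nabla f,v\rangle\dif\nu
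\end{equation}
whenever $f$, $v$ and their first derivatives grow at most polynomially. Set
\[
A:=g^{-1/2},\qquad\xi:=\big(\delta(Ae_1),\dots,\delta(Ae_n)\big).
\]
The columns $Ae_k$ form an orthonormal frame for the metric $g$. The formula
$A=\frac1\pi\int_0^\infty(g+sI)^{-1}s^{-1/2}\dif s$ shows that $A$ is smooth,
and that $A$, $\nabla A$ and $\nabla^2A$ grow at most polynomially.

The proof consists of three lemmas. The first bounds the entropy in terms of
$\xi$, the second computes the norm of $\xi$, and the third estimates the term
produced by the variation of the frame.

\begin{lemma}\label{Transport}
We have $\int|\xi|^2\dif\nu>0$, and
\[
H(\nu)\ge\frac n2\log(2\pi e)+\int\log\det A\dif\nu
-\frac n2\log\Big(\frac1n\int|\xi|^2\dif\nu\Big).
\]
\end{lemma}

\begin{lemma}\label{Bochner}
$\displaystyle\int|\xi|^2\dif\nu
=\int\Big(\tr(g^{-1}\nabla^2V)+\sum_{i,j,k}\partial_jA_{ik}\,\partial_iA_{jk}\Big)\dif\nu$.
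\end{lemma}

\begin{lemma}\label{Frame}
At every point, $\displaystyle\sum_{i,j,k}\partial_jA_{ik}\,\partial_iA_{jk}
\le\frac13|\nabla^3\phi|_g^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{LSI}]
By Lemmas \ref{Bochner} and \ref{Frame}, $\frac1n\int|\xi|^2\dif\nu\le\mathcal I$.
Insert this in Lemma \ref{Transport}, and use $\log\det A=-\frac12\log\det g$.
\end{proof}

\subsection{Transport to the Gaussian measure}

\begin{proof}[Proof of Lemma \ref{Transport}]
By Brenier's theorem \cite{Br}, there is a convex function $\psi$ whose gradient
$T:=\nabla\psi$ pushes $\nu$ forward to the standard Gaussian measure. Since
$\nu$ has full support, $\psi$ is finite on $\R^n$. Let $D^2\psi$ be its
Alexandrov Hessian. By McCann's change of variables formula \cite{Mc},
\[
V=\frac{|T|^2}2+\frac n2\log(2\pi)-\log\det D^2\psi\qquad\text{almost everywhere.}
\]
Now $\int V\dif\nu=H(\nu)$ and $\int|T|^2\dif\nu=n$. So $\log\det D^2\psi$ is
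$\nu$-integrable, and
\begin{equation}\label{T1}
H(\nu)=\frac n2\log(2\pi e)-\int\log\det D^2\psi\dif\nu .
\end{equation}
The matrix $AD^2\psi$ has positive eigenvalues almost everywhere. By the AM--GM
and Jensen inequalities,
\begin{equation}\label{T2}
\int\log\det(AD^2\psi)\dif\nu\le n\log\Big(\frac1n\int\tr(AD^2\psi)\dif\nu\Big).
\end{equation}

Let $0\le\chi\le1$ be smooth, compactly supported and equal to $1$ near the
origin, and let $\chi_R(y):=\chi(y/R)$. The distributional Hessian of $\psi$ is
a positive semi-definite matrix of measures with absolutely continuous part
$D^2\psi$. Testing it against the positive semi-definite field
$\chi_Re^{-V}A$ gives
\[
\int\chi_R\tr(AD^2\psi)\dif\nu
\le-\sum_{i,k}\int T_k\,\partial_i\big(\chi_RA_{ik}e^{-V}\big)\dif y
=\int\big(\chi_R\langle T,\xi\rangle-\langle AT,\nabla\chi_R\rangle\big)\dif\nu .
\]
All of $T$, $\xi$ and $A$ lie in $L^2(\nu)$. Let $R\to\infty$, using Fatou's
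lemma on the left. By Cauchy--Schwarz,
\begin{equation}\label{T3}
0<\int\tr(AD^2\psi)\dif\nu\le\int\langle T,\xi\rangle\dif\nu
\le\Big(n\int|\xi|^2\dif\nu\Big)^{1/2}.
\end{equation}
The lemma follows from \eqref{T1}--\eqref{T3}.
\end{proof}

\subsection{The divergence of the frame}

Lemma \ref{Bochner} is an instance of the classical Bochner--H\"ormander
identity.

\begin{proof}[Proof of Lemma \ref{Bochner}]
Let $v:=Ae_k$. We have $\partial_j(\delta v)=\sum_iV_{ij}v_i+\delta(\partial_jv)$.
Applying \eqref{IBP} twice,
\[
\int(\delta v)^2\dif\nu=\sum_j\int v_j\,\partial_j(\delta v)\dif\nu
=\int\Big(\langle\nabla^2V\,v,v\rangle+\sum_{i,j}\partial_iv_j\,\partial_jv_i\Big)\dif\nu .
\]
Sum over $k$ and use $A^2=g^{-1}$.
\end{proof}

The assumption that $g$ is a Hessian enters only in the next proof, through the
symmetry of $\partial_jg_{ik}$ in all three indices.

\begin{proof}[Proof of Lemma \ref{Frame}]
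Both sides are invariant under a constant orthogonal change of coordinates. So
assume that $g=\operatorname{diag}(a_1^2,\dots,a_n^2)$ at the given point, with
$a_i>0$. Put
\[
\kappa_{ijk}:=\frac{\phi_{ijk}}{a_ia_ja_k},\qquad\text{so that}\qquad
|\nabla^3\phi|_g^2=\sum_{i,j,k}\kappa_{ijk}^2 .
\]
Differentiating $A^2=g^{-1}$ gives
$(\partial_jA)A+A(\partial_jA)=-g^{-1}(\partial_jg)g^{-1}$. Its $(i,k)$ entry is
\[
\Big(\frac1{a_i}+\frac1{a_k}\Big)\partial_jA_{ik}=-\frac{\phi_{ijk}}{a_i^2a_k^2},
\qquad\text{i.e.,}\qquad
\partial_jA_{ik}=-\frac{a_j}{a_i+a_k}\,\kappa_{ijk}.
\]
Therefore,
\[
\sum_{i,j,k}\partial_jA_{ik}\,\partial_iA_{jk}
=\sum_{i,j,k}\frac{a_ia_j}{(a_i+a_k)(a_j+a_k)}\,\kappa_{ijk}^2 .
\]
As $\kappa$ is symmetric, each coefficient may be replaced by its average over
the cyclic permutations of $(i,j,k)$. With $(a,b,c):=(a_i,a_j,a_k)$, this
average is
\begin{equation}\label{Cyclic}
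\frac{ab(a+b)+bc(b+c)+ca(c+a)}{3(a+b)(b+c)(c+a)}
=\frac13\Big(1-\frac{2abc}{(a+b)(b+c)(c+a)}\Big),
\end{equation}
which is at most $\frac13$.
\end{proof}

\begin{remark}
The quantity \eqref{Cyclic} equals $\frac14$ when $a=b=c$. With $\frac14$ in
place of $\frac13$, an integration by parts identifies $n\mathcal I$ with
Perelman's $\mathcal F$-functional \cite{Pe} of the metric $g$ and the measure
$\nu$. We do not use this.
\end{remark}

\section{\texorpdfstring{The bounds on $\M_p$}{The bounds on Mp}}\label{MainSec}

In \S\ref{FormulaSec} we prove Proposition \ref{Formula}. In \S\ref{SSec} we
estimate $S_K$, and in \S\ref{ProofSec} we integrate the estimate. Throughout,
$0\in\inte K$.

\subsection{An entropy formula}\label{FormulaSec}

\begin{proof}[Proof of Proposition \ref{Formula}]
Let $F(t):=\log(|K|Z(t))$. By \eqref{Growth} we may differentiate under the
integral sign, so
\[
F'(t)=-\int\Lambda\dif\nu_t,\qquad H(\nu_t)=\log Z(t)-tF'(t).
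\]
Applying \eqref{IBP} with $f=1$ and $v(y)=y$ gives
$\int\langle y,\nabla\Lambda\rangle\dif\nu_t=n/t$. Hence, by \eqref{Hmu},
\[
\int H(\mu_y)\dif\nu_t(y)=\log|K|-F'(t)-\frac nt .
\]
Adding the two entropies, $S_K(t)+n/t=F(t)-(1+t)F'(t)$. Equivalently,
\begin{equation}\label{ODE}
-\frac{\mathrm d}{\mathrm dt}\,\frac{F(t)}{1+t}=\frac{S_K(t)+n/t}{(1+t)^2}.
\end{equation}
The function $e^{-\Lambda}$ is bounded, continuous and integrable, so its $L^t$
norm tends to its maximum as $t\to\infty$. Thus
\[
\lim_{t\to\infty}\frac{F(t)}{1+t}=-\min\Lambda=\Lambda^*(0).
\]
Integrate \eqref{ODE} over $[q,\infty)$, and recall from \eqref{MpZ} that
$\log\M_p(K)=n\log q+F(q)$.
\end{proof}

\subsection{Bounds on the joint entropy}\label{SSec}

\begin{lemma}\label{SBounds}
For $t>0$,
\[
1+\frac12\log\frac{2\pi e}{t+\frac43}\le\frac{S_K(t)}n\le\log(2\pi e)-\frac12\log t .
\]
\end{lemma}

\begin{proof}
Let $D:=\frac12\int\log\det\nabla^2\Lambda\dif\nu_t$, which is finite by Lemma
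\ref{Adm}. By the same lemma, Theorem \ref{LSI} applies to
$V=t\Lambda+\log Z(t)$ and $\phi=\Lambda$. Here $\tr(g^{-1}\nabla^2V)=nt$, so
$\mathcal I\le t+\frac43$ by \eqref{Third}. Together with Theorem \ref{Inverse},
this gives
\begin{equation}\label{S1}
\frac n2\log\frac{2\pi e}{t+\frac43}\le H(\nu_t)+D\le\frac n2\log\frac{2\pi e}t .
\end{equation}
Each $\mu_y$ is log-concave with covariance $\nabla^2\Lambda(y)$. By Theorem
\ref{Slicing} and \eqref{MaxEnt},
\begin{equation}\label{S2}
n\le\int H(\mu_y)\dif\nu_t(y)-D\le\frac n2\log(2\pi e).
\end{equation}
Add \eqref{S1} and \eqref{S2}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{ProofSec}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $h_{1,K-a}(y)=h_{1,K}(y)-\langle a,y\rangle$, we have
$h^*_{1,K-a}(0)=h^*_{1,K}(a)$. So we may assume $a=0$. The quantity to be
estimated is
\[
\ell:=\frac1n\big(\log\M_p(K)-\beta\Lambda^*(0)\big)
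=\log q+\beta\int_q^\infty\Big(\frac{S_K(t)}n+\frac1t\Big)\frac{\dif t}{(1+t)^2},
\]
where we used Proposition \ref{Formula}. We need four elementary integrals, the
last two obtained by parts:
\begin{gather*}
\int_q^\infty\frac{\dif t}{(1+t)^2}=\frac1\beta,
\qquad
\int_q^\infty\Big(1+\frac1t\Big)\frac{\dif t}{(1+t)^2}=\log\frac\beta q,\\
\int_q^\infty\frac{\log(t+\frac43)}{(1+t)^2}\dif t
=\frac{\log(\beta+\frac13)}\beta+3\log\Big(1+\frac1{3\beta}\Big),
\qquad
\int_q^\infty\frac{\log t}{(1+t)^2}\dif t=\frac{\log q}\beta+\log\frac\beta q .
\end{gather*}

By the lower bound in Lemma \ref{SBounds},
\begin{align}
\ell&\ge\log q+\beta\log\frac\beta q+\frac12\log\frac{2\pi e}{\beta+\frac13}
-\frac{3\beta}2\log\Big(1+\frac1{3\beta}\Big)\notag\\
&=-q\log q+\Big[\beta\log\beta+\frac12\log\frac{2\pi}\beta\Big]
+\frac12\Big[1-(3\beta+1)\log\Big(1+\frac1{3\beta}\Big)\Big].\label{TwoBrackets}
\end{align}
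By Stirling's inequality, the first bracket is at least
$\beta+\log\Gamma(\beta)-\frac1{12\beta}$. For the second, convexity of $1/x$
gives $\log(1+\frac1s)\le\frac12(\frac1s+\frac1{s+1})$ for $s>0$. Taking
$s=3\beta$, the second bracket is at least $-\frac1{6\beta}$. By \eqref{MpZ},
\[
\ell\ge-q\log q+\beta+\log\Gamma(\beta)-\frac1{6\beta}=\log m_p-\frac p{6(1+p)} .
\]

By the upper bound in Lemma \ref{SBounds},
\[
\ell\le\log q+\beta\log\frac\beta q+\log(2\pi)-\frac12\log q-\frac\beta2\log\frac\beta q
=\log\frac{2\pi}{\sqrt p}+\frac{1+p}{2p}\log(1+p),
\]
as claimed.
\end{proof}

\begin{remark}
Theorem \ref{Slicing} is used only in \eqref{S2}. Replacing it by
$H(\mu)\ge cn+\frac12\log\det\Cov(\mu)$ multiplies the lower bound in
\eqref{MainEq} by $e^{(c-1)n}$. Kipp--Milman \cite{KM} obtain $c=0.7238\ldots$
by a short argument. This already gives Corollary \ref{Bergman} with the
constant $0.41$, independently of \cite{OA2}.
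\end{remark}

\begin{remark}
Theorems \ref{Slicing} and \ref{Moments} (i) are equalities for products of
exponential distributions, which are the rescaled limits of the tilts of a cube
towards a vertex. So in the example of Proposition \ref{Sharp} (i), the loss
comes from Theorem \ref{LSI}. It has two parts, corresponding to the brackets in
\eqref{TwoBrackets}. The first is the replacement of $\Gamma(\beta)$ by
Stirling's approximation, and the second is the gap between $\frac14$ and
$\frac13$ in \eqref{Cyclic}. We do not know how to remove either.
\end{remark}

\section{The cube and the simplex}\label{ExamplesSec}

This section proves Proposition \ref{Sharp}.

\subsection{A corner of the cube}

\begin{proof}[Proof of Proposition \ref{Sharp} (i)]
The middle term of \eqref{MainEq} is multiplicative under Cartesian products, so
we may take $K=[0,1]$. For $0<a\le\frac12$, the substitution $y=-w/a$ gives
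\[
e^{ay-\Lambda(y)}=\frac{G_a(w)}a,\qquad G_a(w):=\frac{we^{-w}}{1-e^{-w/a}} .
\]
Hence, by \eqref{MpZ},
\[
e^{-\beta\Lambda^*(a)}\M_p(K-a)=q\,(\max G_a)^{-\beta}\int_\R G_a(w)^q\dif w .
\]
As $a$ decreases to $0$, $G_a$ decreases to $\max\{w,0\}e^{-w}$. Also
$G_{1/2}(w)=w/(2\sinh w)$ decays exponentially. Thus $\max G_a\to1/e$ by Dini's
theorem, and $\int G_a^q\to\Gamma(\beta)q^{-\beta}$ by dominated convergence.
The limit is therefore $e^\beta q^{-q}\Gamma(\beta)=m_p$.
\end{proof}

\subsection{The simplex}

We compare the Laplace transform of the simplex with that of the cone over it,
which is explicit.

\begin{proof}[Proof of Proposition \ref{Sharp} (ii)]
Let $\Delta:=\Delta_n-b(\Delta_n)$ have vertices $v_0,\dots,v_n$, so that
$\sum v_i=0$. Set
\[
L_y(r):=\int_{r\Delta}e^{\langle x,y\rangle}\dif x,\qquad
\Phi(y,s):=\int_0^\infty L_y(r)e^{-sr}\dif r .
\]
The cone over $\Delta$ is spanned by the vectors $(v_i,1)$, whose determinant
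has absolute value $d:=n!|\Delta|$. Put $\lambda_i:=s-\langle v_i,y\rangle$.
Then $\Phi=d/(\lambda_0\cdots\lambda_n)$ if all $\lambda_i>0$, and $\Phi=\infty$
otherwise. The map $(y,s)\mapsto\lambda$ has Jacobian $d$, and
$s=\frac1{n+1}\sum\lambda_i$. Therefore,
\begin{equation}\label{Cone}
\int_{\R^n}\int_\R\Phi(y,s)^{-q}e^{-qs}\dif s\dif y
=d^{-\beta}\Big(\Gamma(\beta)\Big(\frac{n+1}q\Big)^\beta\Big)^{n+1}.
\end{equation}

Fix $y$. By Pr\'ekopa's theorem \cite{Pr}, $\log L_y$ is concave on
$(0,\infty)$. Let $s_0$ be its derivative at $r=1$. Then
$L_y(r)\le L_y(1)e^{s_0(r-1)}$, so $\Phi(y,s_0+u)\le L_y(1)e^{-s_0}/u$ for
$u>0$. It follows that
\begin{equation}\label{Section}
\int_\R\Phi(y,s)^{-q}e^{-qs}\dif s\ge L_y(1)^{-q}\int_0^\infty u^qe^{-qu}\dif u
=L_y(1)^{-q}\,\Gamma(\beta)q^{-\beta}.
\end{equation}
By \eqref{MpZ}, \eqref{Cone} and \eqref{Section},
\[
\M_p(\Delta)=q^n|\Delta|^\beta\int_{\R^n}L_y(1)^{-q}\dif y
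\le\big(q^{-q}\Gamma(\beta)\big)^n\Big(\frac{(n+1)^{n+1}}{n!}\Big)^\beta .
\]
Finally, Stirling's inequality gives
$(n+1)^{n+1}/n!\le e^{n+1}\sqrt{(n+1)/(2\pi)}\le e^n\sqrt{3n}$.
\end{proof}

\section{The optimal order in the convexity hypothesis}\label{BSec}

This section proves Theorem \ref{BThm}. An affine map applied to $K$ changes
$u_{B,K}$ by a linear change of variables and the addition of an affine
function. So \eqref{B} is affine invariant.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{BThm} (i)]
Fix $y$. After an affine map, we may assume that a random vector $X$ with law
$\mu_y$ is isotropic. Let $v$ be a unit vector, and set
$P:=\E\big[\langle X,v\rangle XX^T\big]$. Since $\nabla^2\Lambda(y)=I$, and the
derivatives of $\Lambda$ are cumulants,
\begin{equation}\label{Ricci}
\partial_v^2\log\det\nabla^2\Lambda(y)
=\sum_i\Lambda_{vvii}-\sum_{i,j}\Lambda_{vij}^2
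=\Cov\big(\langle X,v\rangle^2,|X|^2\big)-2-\tr P^2 .
\end{equation}
Consider the symmetric bilinear form
$Q(M,N):=\Cov(\langle MX,X\rangle,\langle NX,X\rangle)$ on symmetric matrices.
By Theorem \ref{Moments} (ii), its eigenvalues with respect to the
Hilbert--Schmidt product lie in $[0,8]$. Hence
\[
|Q(M,N)-4\tr(MN)|\le4\sqrt{\tr M^2\,\tr N^2}.
\]
Taking $M=vv^T$ and $N=I$ shows that the covariance in \eqref{Ricci} is at least
$4-4\sqrt n$. Next, as observed in \cite{Le},
\[
\tr P^2=\Cov\big(\langle X,v\rangle,\langle PX,X\rangle\big)\le\sqrt{8\tr P^2},
\]
so $\tr P^2\le8$. Thus \eqref{Ricci} is at least $-4\sqrt n-6$, while
$\partial_v^2\Lambda(y)=1$.
\end{proof}

\subsection{The simplex and the diamond}

The idea is to tilt the body towards a vertex, just enough that its height is
asymptotically half-Gaussian. The skewness of the height then affects all of the
other $n-1$ directions at once.

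\begin{proof}[Proof of Theorem \ref{BThm} (ii)]
Let $m:=n-1$. Up to an affine map, both bodies have the form
\[
K=\big\{\big((1-|z|)u,z\big):u\in L,\ z\in J\big\},
\]
where $L\subset\R^m$ has barycenter $0$. Here $J=[0,1]$ for the simplex, and
$J=[-1,1]$ for the diamond. We restrict $u_{B,K}$ to the line
$y(r):=(m+r\sqrt m)e_n$.

Under $\mu_{y(r)}$, the variables $u$ and $W:=\sqrt m\,z$ are independent. The
first is uniform on $L$. The second has density proportional to
$e^{rw}\rho_m(w)$, where
\[
\rho_m(w):=\Big(1-\frac{|w|}{\sqrt m}\Big)^me^{\sqrt m\,w}\,\mathbf 1_{\sqrt mJ}(w).
\]
Write $\E_r$ and $\Var_r$ for the corresponding mean and variance, and set
$k_m(r):=\log\int e^{rw}\rho_m(w)\dif w$. Since $b(L)=0$, the matrix
$\Cov(\mu_{y(r)})$ is block diagonal. So, up to a constant independent of $r$,
\begin{equation}\label{Line}
u_{B,K}(y(r))=m\log\Big(1-\frac{2\,\E_r|W|}{\sqrt m}+\frac{\E_rW^2}m\Big)
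+\log\Var_rW+Bk_m(r).
\end{equation}

Because $\log(1-s)\le-s-s^2/2$ on $[0,1)$, we have $\rho_m(w)\le e^{-w^2/2}$.
Also $\rho_m(w)\to e^{-w^2/2}\mathbf 1_{(0,\infty)}(w)$ for $w\ne0$. By dominated
convergence, all joint moments of $W$ and $|W|$ at $r=0$ converge to those of
the half-Gaussian law. Hence the derivatives at $r=0$ of $k_m$, $\E_r|W|$,
$\E_rW^2$ and $\Var_rW$ converge as well. In the limit $|W|=W$, so those of
$k_m$ and $\E_r|W|$ tend to those of $k$ and $k'$, where
\[
k(r):=\log\int_0^\infty e^{rw-w^2/2}\dif w,\qquad
k''(0)=1-\frac2\pi,\qquad k'''(0)=\sqrt{\frac2\pi}\Big(\frac4\pi-1\Big).
\]
The second derivative of \eqref{Line} at $r=0$ is therefore
\[
-2\sqrt m\,\big(k'''(0)+o(1)\big)+B\big(k''(0)+o(1)\big),\qquad m\to\infty,
\]
with error terms independent of $B$. Convexity forces
\[
\frac B{\sqrt n}\ge2\sqrt{\frac2\pi}\;\frac{4-\pi}{\pi-2}-o(1)=1.1999\ldots-o(1),
\]
which proves the claim.
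\end{proof}

\end{document}
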